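# Sums of two powers and the reconstruction of elliptic surfaces from their singular fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Ueda proved that a general elliptic K3 surface is determined by the positions of its 24 singular fibres. We show that any 22 of the positions suffice, and that exactly 23,472,042 elliptic K3 surfaces have singular fibres over 21 general points. Both statements are special cases of results on binary forms $f^a-g^b$, including a closed formula for the degree of the locus of such forms for all exponents and degrees. We also extend the reconstruction theorem to every non-isotrivial configuration of Kodaira fibres, with a complete list of exceptions over $\mathbb P^1$.

## 1. Introduction

We work over $\mathbb C$, and "general" means "in a dense Zariski open set". Let $V_m$ be the space of binary forms of degree $m$, also viewed as polynomials in an affine coordinate $t$. Elliptic surfaces are relatively minimal and have a section. Isomorphisms between them are taken over the base curve.

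An elliptic K3 surface has an equation $y^2=x^3-3fx+2g$ with $(f,g)\in V_8\times V_{12}$. Its discriminant is a constant multiple of $f^3-g^2$.

### Previously known results

* Hashimoto and Ueda [HU] proved that a general $(f,g)\in V_8\times V_{12}$ is determined by $f^3-g^2$, up to roots of unity. They record Kloosterman's observation that this also follows from the proof of [HL, Proposition 2.1].
* Ouyang [Ou] determined the elliptic K3 surfaces with a given collapsed limit metric. In particular, the oriented metric determines every surface with 24 nodal fibres. This uses the whole metric, rather than just the positions of the singular fibres.
* Clebsch showed that a general sextic is a cube plus a square in 40 ways. Zariski and Vakil [Va] showed that such sums form a hypersurface of degree 3762 in $\mathbb PV_{12}$. Patel [Pa], who recounts this history, posed the degree problem for $f^a+g^b$. He treated two classes of cases and left the general case open.

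### New results

Fix integers $a\ge b\ge2$ with $(a,b)\neq(2,2)$, and a common multiple $d$. Put
$$e=\gcd(a,b),\quad \alpha=a/e,\quad \beta=b/e,\quad \sigma=\alpha+\beta,\quad L=\operatorname{lcm}(a,b),$$
$$n=d/L,\qquad N=d/a+d/b+1=\sigma n+1.$$
One has $d>N$ except for $(a,b,d)=(3,2,6),(4,2,4),(3,3,3)$, where $d=N$.

A *pair* is an element $(f,g)\in V_{d/a}\times V_{d/b}$ whose *form* $h=f^a-g^b$ is nonzero. Two pairs are *equivalent* if their vectors $(f^a,g^b)$ are proportional.

**Theorem A.**

1. If $d>N$, a general pair is determined by the roots of $h$, up to equivalence and, when $a=b$, interchange of $f$ and $g$.
2. If moreover $b\nmid a$, then any $N+1$ roots suffice. That is, for general $(f,g)$, every pair whose form vanishes at $N+1$ of the roots of $h$ is equivalent to $(f,g)$.
3. Let $(a,b)=(3,2)$ and $N\le r\le d$. Among pairs with $h$ squarefree, those sharing at least $r$ roots with an inequivalent pair form a set of codimension exactly $r-N$.

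**Theorem B.** Put $\theta(x)=\frac1\sigma\sum_{k\ge1}\binom{\sigma k}{\alpha k}x^k$. The number of equivalence classes of pairs whose form vanishes at $N$ general points is
$$\nu(a,b,d)=a^{d/a}\,b^{d/b}-[x^n]\,\frac{(1+L\theta)^{N}}{(1+\sigma\theta)^{N-2}}. \tag{1}$$
All these forms are squarefree. If $d>N$, the closure of $\{[f^a-g^b]\}\subset\mathbb PV_d$ has dimension $N$. Its degree is $\nu$ when $a\ne b$, and $\nu/2$ when $a=b$.

For $(a,b)=(3,2)$ and $d=6,12,18,24$, formula (1) gives
$$40,\qquad 3762,\qquad 304942,\qquad 23472042.$$

**Corollary.** A general elliptic K3 surface is determined, among all elliptic K3 surfaces, by the positions of any 22 of its singular fibres. Any 21 of the positions are shared by exactly 23,472,042 such surfaces. Among surfaces with 24 nodal fibres, reconstruction from 22, 23 and 24 positions fails in codimension exactly 1, 2 and 3 respectively.

The case $a=b$ is a secant variety problem, and the case $r=d$ of A(3) can be approached by factoring $f_1^3-f_2^3=g_1^2-g_2^2$. We include these two cases for completeness and claim no novelty for them.

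Our last theorem allows arbitrary singular fibres and base curves. Let $X\to C$ be an elliptic surface with nonconstant $j$-invariant. Call the fibres $I_m^*$ $(m\ge0)$, $IV^*$, $III^*$, $II^*$ *starred*. Their *reduced types* are $I_m$, $II$, $III$, $IV$ respectively, and every other fibre is its own reduced type. Define the *level* of $X$ by
$$n(X)=2\chi(\mathcal O_X)-\#\{\text{starred fibres}\}.$$
It is a positive integer, as shown in §4.

**Theorem C.** Fix the genus of $C$ and a list of Kodaira fibres. Let $X\to C$ be general in any irreducible component of the family of non-isotrivial elliptic surfaces with these data. Let $X'\to C$ have the same Kodaira type as $X$ over every point of $C$.

1. If $n(X)\ge2$, then $X'$ is an unramified quadratic twist of $X$. In particular $X'\cong X$ if $C=\mathbb P^1$.
2. If $n(X)=1$ and $C=\mathbb P^1$, then $X'\cong X$ except in the following eight cases.

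| Reduced singular fibres | Number of surfaces $X'$ |
|---|---|
| $6I_1$ | 40 |
| $I_2+4I_1$ | 12 |
| $II+4I_1$ | 9 |
| $I_3+3I_1$ | 4 |
| $III+3I_1$ | 4 |
| $2I_2+2I_1$ | 2 |
| $I_2+II+2I_1$ | 3 |
| $2II+2I_1$ | 2 |

The theorem of [HU] is the single configuration $24I_1$ over $\mathbb P^1$. Part 1 covers every non-isotrivial K3 configuration with at most two starred fibres.

## 2. Proof of Theorem A

Let $\mathcal P$ be the quotient of $(V_{\beta n}\times V_{\alpha n})\setminus0$ by $\lambda\cdot(f,g)=(\lambda^\beta f,\lambda^\alpha g)$. It is a weighted projective space of dimension $N$.

Let $U\subset\mathcal P$ be the open set where $h$ is squarefree. It is nonempty, since $h=t^d-1$ occurs. On $U$ the forms $f,g$ are nonzero and coprime, so $U$ is smooth. The function
$$\rho=f^a/g^b$$
then has degree $d$ and determines the equivalence class. The function $f^\alpha/g^\beta$ determines the point of $U$, so each class consists of $e$ points of $U$.

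### 2.1 Motion of the roots

A prime denotes $\partial/\partial t$, and a dot denotes a first-order variation. Put
$$J=bfg'-agf'\in V_{N-3},\qquad W=bf\dot g-ag\dot f\in V_{N-1}.$$
Up to a constant, $J$ is the Jacobian of the forms $f,g$, so we may choose the coordinate $t$ freely. Direct computation gives
$$g^{b-1}J=ahf'-fh',\qquad \frac{\rho'}{\rho}=-\frac{J}{fg},\qquad \frac{\dot\rho}{\rho}=-\frac{W}{fg}. \tag{2}$$

Suppose $p$ is a moving root of $h$ in a family of pairs over a smooth connected base. The functions $F=f(p)$ and $G=g(p)$ on the base satisfy $F^a=G^b$. Hence $bF\dot G=aG\dot F$, which says
$$W(p)+\dot p\,J(p)=0. \tag{3}$$
This holds even if $p$ is a multiple root, or a common root of $f$ and $g$.

**Lemma 1.** At every point of $U$, the map $W$ identifies the tangent space with $V_{N-1}$, and $J$ vanishes at no root of $h$. Any $N$ roots of $h$ are local coordinates on $U$.

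*Proof.* Since $f,g$ are coprime, $W=0$ forces $(\dot f,\dot g)$ to be a multiple of $(\beta f,\alpha g)$, the tangent to the orbit. Comparing dimensions gives the first claim. At a root $p$ of $h$, (2) gives $g^{b-1}J=-fh'\neq0$. So $\dot p=-W(p)/J(p)$ by (3). Evaluation at $N$ distinct points is an isomorphism $V_{N-1}\to\mathbb C^N$. ∎

### 2.2 Large families with common roots

For $N\le r\le d$, let $U_r\subset U$ consist of the $[f_1,g_1]$ sharing at least $r$ roots with some inequivalent pair $(f_2,g_2)$. If $a=b$, we also require $(f_2,g_2)$ to be inequivalent to $(g_1,f_1)$. The set $U_r$ is constructible.

Here $J_2\neq0$. Otherwise $h_2$ would be a multiple of $f_2^a$ or of $g_2^b$, and would have fewer than $N$ distinct roots. Thus $\rho_2$ is nonconstant.

Let $Z$ be an irreducible component of the closure of $U_r$. By taking a multisection and shrinking, we obtain a smooth irreducible variety $S$, étale over the smooth locus of $Z$, which carries both pairs and $r$ distinct common roots $p_1,\dots,p_r$. The next lemma is a variant of the usual tangent space bound for Severi varieties.

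**Lemma 2.** Suppose $\dim S>2N-r$. Then $W_1J_2=W_2J_1$ for all tangent vectors to $S$. After shrinking $S$, there are fixed rational functions $\phi_1,\phi_2$ and a family of maps $\pi:\mathbb P^1\to\mathbb P^1$ over $S$ with $\rho_i=\phi_i\circ\pi$.

*Proof.* At a point of $S$, consider the linear map
$$\Psi=W_1J_2-W_2J_1$$
from the tangent space to $V_{2N-4}$. Let $H=\gcd(J_1,J_2)$ and $c=\deg H$.

By (3), every value of $\Psi$ vanishes at all the $p_i$. It is also divisible by $H$, which vanishes at none of them by Lemma 1. So if $\Psi\ne0$, its rank is at most $2N-3-c-r$.

On the kernel of $\Psi$, the form $J_1/H$ divides $W_1$. Since $W_1$ is injective, the kernel has dimension at most $c+3$. Thus $\Psi\neq0$ would imply $\dim S\le2N-r$.

Hence $\Psi=0$ everywhere. By (2), the differentials of $\rho_1$ and $\rho_2$ on $S\times\mathbb P^1$ are proportional. The closure of the image of $(\rho_1,\rho_2)$ is therefore a curve. It is rational, being dominated by $\mathbb P^1$. Take $(\phi_1,\phi_2)$ to be its normalization. ∎

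### 2.3 Parts 1 and 2

Take $r=d$ for part 1 and $r=N+1$ for part 2. Suppose $U_r$ is dense in $U$. Then Lemma 2 applies with $\dim S=N$. We work at a general point of $S$.

The form $W_1$ ranges over all of $V_{N-1}$. Choosing it coprime to $J_1$ shows that $J_2=cJ_1$ with $c\ne0$. Hence $W_2=cW_1$ for all tangent vectors. A common root of $f_2,g_2$ would be a root of every $W_2$, so $f_2,g_2$ are coprime. Consequently $\phi_1$ and $\phi_2$ have the same degree $m$.

Write $R$ for ramification divisors. The vector field
$$(W_1/J_1)\,\partial_t=(\dot\pi/\pi')\,\partial_t$$
has poles bounded by $R_\pi$. Therefore $\operatorname{div}J_i\le R_\pi$. On the other hand, over $\rho_i^{-1}(\mathbb C^*)$ equation (2) gives
$$\operatorname{div}J_i=R_{\rho_i}=R_\pi+\pi^*R_{\phi_i}.$$
So $\phi_i$ is unramified over $\mathbb C^*$. We may therefore assume
$$\phi_1(z)=z^m,\qquad \phi_2(z)=\gamma(z)^m$$
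for a fixed Möbius transformation $\gamma$. Since $f_1,g_1$ are general, they are squarefree, so $m$ divides both $a$ and $b$.

We claim that $\gamma$ preserves $\{0,\infty\}$. A general $\rho_1$ is unramified over any prescribed value in $\mathbb C^*$: this holds for the value 1, and we can rescale $g_1$. So if $\gamma^{-1}(0)\in\mathbb C^*$, then $\rho_2$ has zeros of order exactly $m$, and $a\mid m$. Likewise $\gamma^{-1}(\infty)\in\mathbb C^*$ implies $b\mid m$. This proves the claim if $m<b$, and in particular if $b\nmid a$.

In the remaining case $m=b$ and $r=d$. Then $\rho_1^{-1}(1)=\rho_2^{-1}(1)$, so $\gamma$ permutes the $m$-th roots of unity.

* If $m\ge3$, then $\gamma$ preserves the unit circle and its cyclic order up to reversal. So $\gamma(z)=\omega z^{\pm1}$ with $\omega^m=1$.
* If $m=2$, then $a\nmid m$ gives $\gamma^{-1}(0)\in\{0,\infty\}$. So $\gamma(z)=\pm z^{\pm1}$.

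This proves the claim. Thus $\rho_2$ is a constant multiple of $\rho_1^{\pm1}$, and evaluation at $p_1$ shows that the constant is 1. If the exponent is $-1$, comparing orders of zeros gives $a\mid b$, so $a=b$. Either case contradicts the definition of $U_r$. ∎

### 2.4 Part 3

Now $(a,b)=(3,2)$, $d=6n$ and $N=5n+1$. We must show that $\dim U_r=2N-r$. Note that $2N-r\ge4n+2$.

**Upper bound.** Suppose $\dim S>2N-r$. Apply Lemma 2 and put $m=\deg\phi_1$. We show that $\rho_1$ depends on at most $4n+1$ parameters, which is a contradiction.

If $m\ge3$, then $\deg\pi\le2n$. Such maps depend on at most $4n+1$ parameters.

If $m=2$, arrange that $\phi_1(0)=0$. This zero has order 1 or 2, while the zeros of $\rho_1$ have order divisible by 3. So $\pi=P^3/Q$ with $P\in V_n$ and $Q\in V_{3n}$. This gives $4n+1$ parameters.

If $m=1$, then $\deg\rho_2\le6n$ forces $\rho_2=\gamma\circ\rho_1$ for a fixed Möbius transformation $\gamma\ne\mathrm{id}$. In particular $f_2,g_2$ are coprime, and $\gamma(1)=1$.

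If $\gamma$ preserves $\{0,\infty\}$, then $\gamma(z)=1/z$. So $\rho_1$ is a sixth power, and depends on at most $2n+1$ parameters. Otherwise, for some fixed $c\in\mathbb C^*$, the form $f_1^3-cg_1^2$ is a square $k^2$ or a cube $k^3$. Accordingly
$$f_1^3=(k+\sqrt{-c}\,g_1)(k-\sqrt{-c}\,g_1)\qquad\text{or}\qquad cg_1^2=\prod_{\omega^3=1}(f_1-\omega k).$$
The factors are pairwise coprime, so they are cubes, respectively squares, of elements of $V_n$. Two of these elements determine $(f_1,g_1)$ up to finite ambiguity. This gives at most $2n+2\le 4n+1$ parameters.

**Lower bound.** The inequivalent pairs $(t^{2n},1)$ and $(-1,\sqrt{-1}\,t^{3n})$ both have form $t^{6n}-1$. Near the corresponding point of $U\times U$, impose the $r$ equations saying that $r$ chosen roots remain common. The solution set has dimension at least $2N-r$. By Lemma 1 its first projection is injective near this point, and the image lies in $U_r$. ∎

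## 3. Proof of Theorem B

We resolve the rational map $[f,g]\mapsto[h]$. Its base scheme is usually nonreduced. We first find the components of its normal cone, and then determine their multiplicities from a Hilbert series.

Put $\delta=L-\sigma$. For a partition $\mu=(k_1,\dots,k_\ell)$, let $|\mathrm{Aut}\,\mu|$ be the number of permutations of the indices that preserve the parts. For $s\ge k$, the multinomial theorem gives
$$\sum_{\mu\vdash k}\frac{s!}{(s-\ell)!\,|\mathrm{Aut}\,\mu|}\;y_0^{s-\ell}\prod_i y_{k_i}=[q^k]\Big(\sum_{i\ge0}y_iq^i\Big)^s. \tag{4}$$

### 3.1 The normal cone for monic polynomials

Let $\mathbb A_k\cong\mathbb C^{\sigma k}$ parametrize monic polynomials $f,g$ of degrees $\beta k,\alpha k$. Let $\mathcal R$ be its coordinate ring. Let $I\subset\mathcal R$ be generated by the coefficients of $f^a-g^b$, and let $\mathcal B_k$ be the subscheme it defines. The points of $\mathcal B_k$ are the $(u^\beta,u^\alpha)$ with $u$ monic of degree $k$.

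The normal cone
$$\mathcal C_k=\operatorname{Spec}\operatorname{gr}_I\mathcal R\ \subset\ \mathbb A_k\times\mathbb C[t]_{<Lk}$$
has pure dimension $\sigma k$. It is the limit as $\epsilon\to0$ of the graphs of $(f^a-g^b)/\epsilon$; see [Fu, §5.1 and B.6].

For $\mu\vdash k$, let $\mathcal C(\mu)$ be the image of $\mathbb C^\ell\times\mathbb C[t]_{<\sigma k-\ell}$ under
$$(c_1,\dots,c_\ell,w)\mapsto\Big(u^\beta,\ u^\alpha,\ w\prod_i(t-c_i)^{\delta k_i+1}\Big),\qquad u=\prod_i(t-c_i)^{k_i}. \tag{5}$$
This map is finite of degree $|\mathrm{Aut}\,\mu|$ onto its image. So the $\mathcal C(\mu)$ are distinct irreducible varieties of dimension $\sigma k$.

**Proposition 3.** There are integers $m_1,m_2,\ldots\ge0$ such that, as cycles,
$$[\mathcal C_k]=\sum_{\mu\vdash k}m_{k_1}\cdots m_{k_\ell}\,[\mathcal C(\mu)].$$
The series $M(q)=1+\sum_{k\ge1} m_kq^k$ satisfies
$$[q^k]\,M^{\sigma k}=\binom{\sigma k}{\alpha k}\qquad(k\ge0). \tag{6}$$

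*Proof.* **Support.** We adapt the Wronskian proof of Davenport's bound for $\deg(f^3-g^2)$, associated with Stothers and Mason.

By (2), every point $(f,g,h)$ on one of the graphs satisfies $g^{b-1}\mid ahf'-fh'$. This is a closed condition, because $g$ is monic. At a point $(u^\beta,u^\alpha,h)$ of $\mathcal C_k$ it reads
$$u^{\delta+1}\mid Lhu'-uh'.$$
Suppose $h\neq0$. At a root of $u$ of order $k_i$, let $h$ have order $o$. If $o\ne Lk_i$, the right side has order exactly $o+k_i-1$, so $o\ge\delta k_i+1$. If $o=Lk_i$, the same inequality is automatic.

Thus $\mathcal C_k\subset\bigcup_\mu\mathcal C(\mu)$ as sets. By dimension, $[\mathcal C_k]=\sum m_\mu[\mathcal C(\mu)]$ for some integers $m_\mu\ge0$. Put $m_k=m_{(k)}$.

**Factorization.** Take $u=\prod(t-c_i)^{k_i}$ with the $c_i$ distinct. Multiplication of pairwise coprime monic polynomials is étale. So $\prod\mathbb A_{k_i}\to\mathbb A_k$ is a local analytic isomorphism at the point given by the factors of $u$.

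The same fact, in degrees $Lk_i$, shows that the equation $\prod f_i^a=\prod g_i^b$ locally defines the same scheme as the separate equations $f_i^a=g_i^b$. Hence locally $\mathcal B_k\cong\prod\mathcal B_{k_i}$ and $\mathcal C_k\cong\prod\mathcal C_{k_i}$.

Comparing supports in the base, $\mathcal C(\mu)$ corresponds to the product of the components over which each factor of $u$ has a single root. Multiplicities multiply in products, so $m_\mu=\prod m_{k_i}$.

**Hilbert series.** Give the $i$-th coefficient after the leading one in $f$ and in $g$ the weight $i$. For a finitely generated graded module $Q$ of dimension at most $\sigma k$ over a positively graded polynomial ring, put
$$\varepsilon(Q)=\lim_{z\to1}(1-z)^{\sigma k}\sum_i(\dim Q_i)\,z^i.$$
This is additive in exact sequences, is unchanged by shifts, and vanishes in smaller dimension. By a prime filtration, it depends only on the $\sigma k$-dimensional cycle of $Q$, and does so linearly.

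The ideal $I$ is generated by homogeneous elements of positive weight. So $\operatorname{gr}_I\mathcal R$, graded by weight, has the same Hilbert series as $\mathcal R$. Therefore
$$\varepsilon(\mathcal O_{\mathcal C_k})=\frac1{(\alpha k)!\,(\beta k)!}.$$
The map (5) is homogeneous if the $c_i$ have weight 1 and the coefficients of $w$ have weights $1,\dots,\sigma k-\ell$. Hence
$$\varepsilon(\mathcal O_{\mathcal C(\mu)})=\frac1{|\mathrm{Aut}\,\mu|\,(\sigma k-\ell)!}.$$
It follows that
$$\frac1{(\alpha k)!\,(\beta k)!}=\sum_{\mu\vdash k}\frac{\prod m_{k_i}}{|\mathrm{Aut}\,\mu|\,(\sigma k-\ell)!}.$$
Multiplying by $(\sigma k)!$ and using (4) gives (6). ∎

### 3.2 The count as an intersection number

The coefficients of $h$ are sections of the line bundle $\mathcal O_{\mathcal P}(L)$. Let $\Gamma\subset\mathcal P\times\mathbb PV_d$ be the closure of the graph of $[f,g]\mapsto[h]$. It is the blow-up of the base scheme. Let $E$ be the exceptional divisor, and let $\eta,\zeta$ be the classes of $\mathcal O_{\mathcal P}(L)$ and $\mathcal O_{\mathbb PV_d}(1)$. Then $E=\eta-\zeta$, and
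$$\eta^N=\frac{L^N}{\beta^{\beta n+1}\alpha^{\alpha n+1}}=e\,a^{d/a}b^{d/b}. \tag{7}$$

Each point of $\Gamma$ has finitely many $N$-tuples of roots, and $\dim(\Gamma\setminus U)<N$. So for general $p_1,\dots,p_N$, the hyperplanes $h(p_i)=0$ have no common point on $\Gamma\setminus U$. On $U$ they meet transversally, by Lemma 1. The number of equivalence classes is therefore $\zeta^N/e$, and all the forms are squarefree.

If $d>N$, Theorem A(1) shows that $\Gamma$ has degree $e$ over its image in $\mathbb PV_d$, or $2e$ when $a=b$. It remains only to prove that $\zeta^N/e$ is given by (1).

### 3.3 The exceptional divisor

The base locus has $e$ disjoint pieces, given by $f^\alpha=\omega g^\beta$ with $\omega^e=1$. Multiplying $g$ by $b$-th roots of unity permutes them transitively and preserves $h$. Let $E_1$ be the part of $E$ over the piece $\{[u^\beta,u^\alpha]:u\in V_n\setminus 0\}$.

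The chart of $\mathcal P$ where the leading coefficients $f_0,g_0$ are nonzero is $\mathbb C^*\times\mathbb A_n$, with first coordinate $c=f_0^\alpha/g_0^\beta$. As the coordinate $t$ varies, such charts cover the base locus. In terms of monic $f,g$, the form $h$ is proportional to
$$(c^e-1)f^a+(f^a-g^b).$$
So near $c=1$ the base scheme is $\{1\}\times\mathcal B_n$. Its normal cone is $\mathbb C\times\mathcal C_n$, where the first factor adds multiples of $u^L$ to $h$.

Proposition 3 now gives
$$[E_1]=\sum_{\mu\vdash n}\frac{\prod m_{k_i}}{|\mathrm{Aut}\,\mu|}\ (\iota_\mu)_*\big[(\mathbb PV_1)^\ell\times\mathbb PV_{\sigma n-\ell}\big],$$
where
$$\iota_\mu(l_1,\dots,l_\ell,w)=\Big([u^\beta,u^\alpha],\ \big[w\textstyle\prod l_i^{\delta k_i+1}\big]\Big),\qquad u=\prod l_i^{k_i}.$$
If $x_1,\dots,x_\ell,y$ are the hyperplane classes of the factors, then
$$\iota_\mu^*\eta=\sum Lk_ix_i,\qquad \iota_\mu^*\zeta=y+\sum(\delta k_i+1)x_i.$$
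Define
$$P=1+\sum_{k\ge1}(\delta k+1)m_kq^k,\qquad Q=\sum_{k\ge1}Lk\,m_kq^k.$$
Extracting the coefficient of $x_1\cdots x_\ell\,y^{\sigma n-\ell}$ and applying (4), we get, for every real $s$,
$$E_1\cdot\big(s\eta+(1-s)\zeta\big)^{N-1}=[q^n]\big(sQ+(1-s)P\big)^{N-1}.$$
Multiply by $N$ and integrate over $0\le s\le1$. Since $E=\eta-\zeta$ and $Q^N=O(q^{n+1})$, this yields
$$\frac{\eta^N-\zeta^N}{e}=[q^n]\frac{P^N-Q^N}{P-Q}=[q^n]\frac{P^N}{P-Q}. \tag{8}$$

### 3.4 The closed formula

Put
$$x=\frac{q}{M^\sigma},\qquad \psi=\frac qM\frac{dM}{dq},\qquad \Lambda=1-\sigma\psi=\frac{d\log x}{d\log q}.$$
Invariance of residues under change of variable gives, for every power series $\Phi$,
$$[x^k]\,\Phi=[q^k]\,\Phi M^{\sigma k}\Lambda. \tag{9}$$
Taking $\Phi=1/\Lambda$ and using (6), we find $1/\Lambda=1+\sigma\theta(x)$. Equivalently, $\theta=\psi/\Lambda$. Hence
$$P=M(1+\delta\psi)=M\Lambda(1+L\theta),\qquad P-Q=M\Lambda.$$
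By (9), the right side of (8) is
$$[q^n]\,M^{\sigma n}\Lambda^{N-1}(1+L\theta)^N=[x^n]\frac{(1+L\theta)^N}{(1+\sigma\theta)^{N-2}}.$$
Together with (7), this proves Theorem B. ∎

### 3.5 The K3 case and other values

For $(a,b,d)=(3,2,24)$ we have $n=4$ and
$$\theta=2x+42x^2+1001x^3+25194x^4+\cdots,$$
$$\frac{(1+6\theta)^{21}}{(1+5\theta)^{19}}=1+31\theta+340\theta^2+1330\theta^3-665\theta^4+\cdots.$$
The coefficient of $x^4$ is
$$31\cdot25194+340\cdot5768+1330\cdot504-665\cdot16=3401814.$$
So $\nu=72^4-3401814=23472042$.

Equivalence of Weierstrass pairs is isomorphism of the surfaces over $\mathbb P^1$. By Lemma 1, any 21 roots of a general discriminant are general points. The Corollary now follows from Theorems A and B.

**Remark.** Besides the classical values 40 and 3762, formula (1) gives $\nu(5,3,15)=29822$, in agreement with [Pa]. It gives $\nu(5,2,20)=619782$, whereas [Pa] lists 626327. Here $\theta=3x+143x^2+\cdots$, and the listed number is what (1) would give with the first coefficient 3 replaced by 2, its value for $(a,b)=(3,2)$. That coefficient is the multiplicity $m_1$ of $\mathcal B_1$, and it can be checked directly: the expansion of $(t^2+v)^{5/2}$ at infinity is a polynomial exactly on the scheme $v^3=0$.

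## 4. Proof of Theorem C

### 4.1 Ramification of the $j$-map

Normalize $j=f^3/(f^3-g^2)$. By Kodaira's table [Mi], the reduced type at $p$ and its Euler number $v_p$ are as follows:

* $I_m$, with $v_p=m$, if $j$ has a pole of order $m$;
* $II$ or $IV$, with $v_p=2$ or $4$, if $j$ has a zero of order $\equiv1$ or $2\pmod3$;
* $III$, with $v_p=3$, if $j-1$ has a zero of odd order;
* smooth otherwise.

Removing a star lowers the Euler number by 6. So, writing $n=n(X)$, we have $\sum v_p=6n$. In particular $n\ge1$.

Let $D$ be the reduced divisor of points with $v_p>0$, and put $s=\deg D$. Let $s_2,s_3,s_4$ count the reduced types $II,III,IV$. Then
$$6n=\deg j+2s_2+3s_3+4s_4,$$
$$\#j^{-1}(0)\le s_2+s_4+\frac{\deg j-s_2-2s_4}3,\qquad \#j^{-1}(1)\le s_3+\frac{\deg j-s_3}2.$$
Let $K$ be the part of the ramification divisor of $j$ lying outside $j^{-1}\{0,1,\infty\}$. If $g_C$ is the genus of $C$, the Riemann–Hurwitz formula gives
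$$\deg K=2g_C-2+\#j^{-1}\{0,1,\infty\}-\deg j\ \le\ 2g_C-2+s-n. \tag{10}$$
Equality holds exactly when the zeros of $j$ have order at most 3 and those of $j-1$ have order at most 2. In that case we call $j$ *tight*.

Consider the meromorphic 6-differential
$$\Theta(j)=\frac{(dj)^6}{j^4(j-1)^3}.$$
For tight $j$, comparing local orders gives
$$\operatorname{div}\Theta(j)=6K+\sum_{p\in D}(v_p-6)\,p. \tag{11}$$

**Lemma 4.** Let $j_1,j_2$ be nonconstant functions on $C$ with the same set of poles. If $\Theta(j_1)/\Theta(j_2)$ is constant, then $j_1=j_2$.

*Proof.* Let $A$ be the elliptic curve $y^2=x^3-1$, with origin $O$ at infinity, and put $\omega=dx/y$. Then $\Theta(x^3)=(3\omega)^6$. On a connected finite cover $Y\to C$, choose maps $P_i:Y\to A$ with $x(P_i)^3=j_i$. The hypothesis gives $P_1^*\omega=cP_2^*\omega$ for a constant $c$.

The image $F$ of $(P_1,P_2)$ is a compact irreducible curve through $(O,O)$. It is tangent to a translation-invariant foliation of $A\times A$, so it is an elliptic subgroup.

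The two projections $F\to A$ have the same kernel, because $j_1,j_2$ have the same poles. The kernels meet only in $(O,O)$, so both projections are isomorphisms. Thus $P_1$ and $P_2$ differ by an automorphism of $(A,O)$. All such automorphisms preserve $x^3$. ∎

### 4.2 Part 1

We use the Hurwitz space description of families with fixed fibre types; compare [Kl] for genus zero. By the Riemann existence theorem, a cover can be deformed by modifying it on small discs. With $P$ a general monic polynomial close to $z^k$, make the following replacements:

* over $0$, replace $z^{3k+i}$ by $z^iP^3$, where $i\in\{0,1,2\}$;
* over $1$, replace $z^{2k+i}$ by $z^iP^2$, where $i\in\{0,1\}$.

Then split all ramification outside $0,1,\infty$ into simple ramification with distinct critical values. These deformations preserve the reduced types. The surface deforms with the cover, since its Weierstrass data are recovered from $j$, the starred points and a square root of a line bundle.

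So, for a general member of any component, $j_1=j(X)$ is tight and $K_1$ is reduced. The critical values at the points of $K_1$ are local coordinates on its Hurwitz space.

Suppose that a Zariski dense set of such $j_1$ admit a function $j_2\ne j_1$ with the same reduced type at every point. Maps of fixed degree form a scheme of finite type, and these conditions are constructible. So we can choose $j_2$ holomorphically over a small open set $S$ in a chart of the Hurwitz space. Shrink $S$ so that the multiplicities of $j_2$ over $0,1,\infty$ are constant. Fix a fibre $C$ of the family of curves over $S$.

We claim that $K_1\le K_2$. Let $p_0\in K_1$, and let $v$ be a tangent vector to $S$ that moves the critical value at $p_0$ and no other. Lift $v$ to a meromorphic vector field $\xi_i$ along $C$, tangent to the level sets of $j_i$. In a local fibre coordinate $z$,
$$\xi_i=v-\frac{v(j_i)}{\partial_zj_i}\,\partial_z.$$
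Near a point over $0$, $1$ or $\infty$, the function $j_i$, $j_i-1$ or $1/j_i$ is a unit times a power of the equation of a section. So $\xi_i$ is regular there and tangent to that section. It follows that $\xi_1-\xi_2$ is a vector field tangent to $C$ that vanishes on $D$.

The poles of $\xi_2$ are bounded by $K_2$. At a point of $K_1$, the value of $v(j_1)$ is the derivative of the critical value. So $\xi_1$ has a simple pole at $p_0$ and no other pole.

If $p_0\notin K_2$, then $\xi_1-\xi_2$ is a nonzero section of $T_C(K_2+p_0-D)$. By (10), this line bundle has degree at most
$$(2-2g_C)+(2g_C-2+s-n)+1-s=1-n<0.$$
This is impossible, which proves the claim.

Since $j_1$ is tight, (10) forces $K_1=K_2$ and shows that $j_2$ is tight. By (11) and Lemma 4, $j_1=j_2$, a contradiction.

Thus $j(X')=j(X)$ for general $X$. Since this function is nonconstant, $X'$ is a quadratic twist of $X$. A twist ramified at a point changes the Kodaira type there, so the twist is unramified. ∎

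### 4.3 Part 2

Let $C=\mathbb P^1$ and $n=1$. Then (10) gives $s\ge3$. If $s=3$, both $j$-maps are tight with $K=0$, and (11) and Lemma 4 give uniqueness.

Suppose $s\ge4$. Fix $h\in V_6$ with divisor $\sum v_pp$, and a squarefree form $u$ vanishing exactly at the starred points. The surfaces in question have Weierstrass pairs $(u^2f,u^3g)$, where
$$(f,g)\in V_2\times V_3,\qquad f^3-g^2=h.$$
Each surface corresponds to six solutions. As in [HU], we view these solutions as the sections of $y^2=x^3-h$ that are disjoint from the zero section.

This is a rational elliptic surface. Its reducible fibres are of type $IV$ at double roots of $h$ and of type $I_0^*$ at triple roots. A section $P$ has height
$$2+2(P\cdot O)-\sum_p\mathrm{contr}_p(P).$$
The contribution is $2/3$ at a fibre $IV$, and $1$ at a fibre $I_0^*$, if $P$ misses the identity component. Otherwise it is zero. For a solution $(f,g)$, missing the identity component means $f(p)=g(p)=0$. That is, the reduced type is $II$ or $III$ rather than $I_2$ or $I_3$.

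By [OS], the Mordell–Weil groups are torsion-free, with the following lattices.

| Multiplicities of $h$ | Lattice | Numbers of vectors |
|---|---|---|
| $1^6$ | $E_8$ | 240 of norm 2 |
| $2,1^4$ | $E_6^*$ | 72 of norm 2; 54 of norm $4/3$ |
| $3,1^3$ | $D_4^*$ | 24 of norm 2; 24 of norm 1 |
| $2^2,1^2$ | $A_2^*\oplus A_2^*$ | 12 of norm 2; 36 of norm $4/3$; 12 of norm $2/3$ |

The total contribution is at most $4/3$. So each listed norm forces $P\cdot O=0$ and determines the number of fibres of reduced type $II$ or $III$.

In the last row, the 36 vectors split equally between the two possible positions of the fibre $II$. Indeed, some Möbius involution interchanges the two double roots and also the two simple roots. Dividing by six gives the table in Theorem C. ∎

**Remark.** The Kodaira types in Theorem C cannot be replaced by the discriminant alone. For $f\in V_8$ and $k\in V_4$,
$$f^3-(fk)^2=\big(f-\tfrac43k^2\big)^3+3k^2\big(f-\tfrac89k^2\big)^2.$$
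So a general K3 surface with fibres $8II+8I_1$ has the same discriminant as one with fibres $8I_2+8I_1$.
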